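\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[ruled,lined]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Audited Basin Tracking: Certified Global Continuation of Multistable Systems at Optimal Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Following the basin volumes of a multistable system through $T$ parameter values, with accuracy $\eps$ and confidence $1-\delta$, takes of order $T\eps^{-2}\ln(T/\delta)$ trajectories by dense Monte Carlo sampling. Bayesian Basin Tracking reduces this cost, but does not control the error uniformly along the sweep. We introduce Audited Basin Tracking (ABT), which gives a uniform guarantee for every system, whatever its dimension, number of attractors, or crises. Let $v$ be the larger of one and the mean number of times an initial condition changes basin during the sweep. Without knowing $v$, ABT uses on average $O[(T/\eps+v/\eps^2)\ln(K/\delta)]$ trajectories, where $K=\min(T,v/\eps)$. We prove that this is optimal among black-box methods, up to an absolute constant. The gain over dense sampling is at least of order $1/(\eps+v/T)$, which is unbounded. We also prove that neither Bayesian tracking nor multilevel Monte Carlo can attain this cost in general. The main tool is an unbiased reconstruction of a sequence of basin labels whose cost and mean variance depend on the number of label changes, but not on the length of the sequence.
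\end{abstract}

\maketitle

\section{Introduction}

The long-term behavior of a multistable system depends on where it starts. Basin stability~\cite{menck} and basin entropy~\cite{daza} summarize this dependence, and global continuation follows them as a control parameter varies~\cite{datseris23,datseris26}. Each pair of an initial condition and a parameter value requires one trajectory, so the number of trajectories is the natural measure of cost.

Haerter, Wagemakers, Daza, and Sanju\'an recently proposed Bayesian Basin Tracking (BBT)~\cite{bbt}. It draws a sparse sample of $N_s$ points at each parameter value, and a dense sample of $N_d$ points when a Bayes factor raises an alarm. For an alarm rate $\bar p_a$ its gain is about $N_d/(N_s+\bar p_aN_d)$, and values between $5$ and $8.2$ were measured. Its concentration bounds apply at the dense steps. At the sparse steps, its error analysis relies on the posterior variance and on a model of slow drift.

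Here we determine how many trajectories are needed to guarantee the accuracy of the entire sweep. The answer depends on how often an individual initial condition changes its fate. We give an algorithm that adapts to this quantity, and a lower bound that matches its cost, including the logarithm.

The algorithm reuses initial conditions in two ways. A few are \emph{audited}, meaning that they are integrated at every parameter value. Many more are integrated only at some values, which are chosen according to the fates already observed for that initial condition. The audits determine where along the sweep this second group is examined most closely.

Section~\ref{sec:paradigm} sets up the problem and discusses earlier methods. Section~\ref{sec:abt} constructs the algorithm, and Sec.~\ref{sec:analysis} gives the upper and lower bounds. Consequences for dynamical systems appear in Sec.~\ref{sec:systems}, and limitations in Sec.~\ref{sec:discussion}. The longer proofs are in the appendices. All results are analytical.

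\section{The current paradigm}
\label{sec:paradigm}

Let $\mu$ be a nonatomic probability measure on the region $\Omega$ of initial conditions, and fix parameter values $\lambda_1,\dots,\lambda_T$ with $T\ge2$. As in Ref.~\cite{bbt}, a system is accessed through an oracle: $O(u,t)$ is the label of the final state reached from $u$ at $\lambda_t$. The oracle is measurable and has countably many labels. Each call costs one trajectory.

Assign orthonormal vectors $e_c$ to the labels $c$. The vector of basin volume fractions is
\begin{equation}
p(t)=\int_\Omega e_{O(u,t)}\,d\mu(u).
\end{equation}
A method is \emph{$(\eps,\delta)$-accurate} on a system if its output satisfies
\begin{equation}
P\Big(\max_{1\le t\le T}\|\hat p(t)-p(t)\|\le\eps\Big)\ge1-\delta .
\label{eq:goal}
\end{equation}
The norm is Euclidean, so Eq.~\eqref{eq:goal} controls all basins at once. We take $0<\eps,\delta\le1/30$. The symbols $\lesssim$ and $\gtrsim$ hide only absolute constants.

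We say that $u$ \emph{switches} at step $t$ if $O(u,t)\ne O(u,t+1)$. Let $k(u)$ be its number of switches, and let $d_t$ be the measure of the points that switch at step $t$. The \emph{switching volume} of the sweep is
\begin{equation}
V=\int_\Omega k\,d\mu=\sum_{t=1}^{T-1}d_t .
\end{equation}
A step that contains a crisis adds at most one to $V$.

The sampling methods relevant here form two classes. In both, initial conditions are drawn independently from $\mu$, or from its restriction to one box of a fixed finite partition, and only their labels are used.

A \emph{counting method} evaluates each initial condition at a single parameter value. That value, the box, and the stopping rule may depend on all earlier labels. Independent dense sampling belongs to this class, and achieves Eq.~\eqref{eq:goal} at cost $O[T\eps^{-2}\ln(T/\delta)]$. BBT also belongs to it, for any prior, forgetting factor, and alarm rule.

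A \emph{pattern method} evaluates each initial condition on a set of parameter values chosen before any label of that initial condition is seen. The set may depend on the labels of earlier initial conditions. This larger class contains multilevel Monte Carlo over nested parameter grids~\cite{heinrich99,giles}, including versions with estimated variances or random levels~\cite{rhee}. It also contains the Monte Carlo analogues of the damped-difference and binary-tree schemes for dynamic trace estimation~\cite{dharangutte,woodruff}.

The closest recent result is that of Gokhale, Khodak, and Silwal~\cite{gokhale}, who use damped differences to track slowly varying integrals. For two basins and known $d_t$, their $L^2$ step sizes are $\sqrt{d_t}$, and their Theorem~1 gives the cost
\begin{equation}
O\Big[\Big(\frac T\eps+\frac{1+\sum_t\sqrt{d_t}}{\eps^2}\Big)\ln\frac T\delta\Big].
\label{eq:gks}
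\end{equation}
We replace $\sqrt{d_t}$ by $d_t$, with no additional logarithm and no knowledge of the $d_t$. Theorem~\ref{thm:classes} shows that no pattern method can do this. Heinrich has shown, for other function classes, that adaptive choices of evaluation points can help in parametric integration~\cite{heinrich23}.

\section{Audited Basin Tracking}
\label{sec:abt}

\subsection{The reconstruction estimator}

Consider first a single initial condition. Its labels form a string $f$, which we take to have length $B=4^h$. Divide the string into four equal intervals, divide each of these into four, and continue down to single sites. The intervals obtained by repeatedly dividing $I$ are its \emph{descendants}; they do not include $I$ itself.

The randomized procedure $\mathrm{Refine}(I,c)$ takes an interval $I$ and a label $c$ known to occur in it. It estimates $e_{f(s)}-e_c$ for all $s\in I$, and its output is zero outside $I$. If $|I|=1$, it returns zero. Otherwise it returns the average of two independent runs of the following trial.
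\begin{enumerate}
\item Read the label $c'$ at a uniformly random site $x\in I$. If $c'=c$, return zero.
\item Otherwise, visit the descendants $J$ that contain $x$, starting with the largest. On visiting $J$, add
\begin{equation}
\frac{|I|}{|J|}\Big[(e_{c'}-e_c)\mathbf 1_J+\mathrm{Refine}(J,c')\Big]
\label{eq:term}
\end{equation}
to the output. Then read a new uniformly random site of $J$. If its label is $c$, go on to the next descendant. If not, end the trial.
\end{enumerate}
All recursive calls use independent randomness. To reconstruct the whole string $I$, read its first label $c$ and set $Z=e_c+\mathrm{Refine}(I,c)$.

The factors $|I|/|J|$ are inverse-probability weights~\cite{horvitz}, as in randomized multilevel estimation~\cite{rhee}. The difference is that one probe tests all scales together. Further calls are made only after a disagreement has been found.

\begin{lemma}
\label{lem:rec}
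If $f$ has $k$ switches, the reconstruction makes at most $3+12k$ calls on average. At every site, $\E Z(s)=e_{f(s)}$ and $\E\|Z(s)-e_{f(s)}\|^2\le\psi(s)$, where
\begin{equation}
0\le\psi(s)\le4B,\qquad \frac1B\sum_s\psi(s)\le32k .
\label{eq:psi}
\end{equation}
The function $\psi$ is computed from $f$ by the explicit recursion~\eqref{eq:psirec}.
\end{lemma}

The proof is in Appendix~\ref{app:rec}. Neither the cost nor the mean variance grows with $B$. The variance at a particular site can still be large, and the audits are designed to correct this.

\subsection{Continuation algorithm}

Given weights $w(t)\ge1$, form a \emph{layout} by listing the indices $1,\dots,T$ in order, with $t$ repeated $\lceil w(t)\rceil$ times. Pad the list with further copies of $T$ until its length is a multiple of $B$, and cut it into blocks of length $B$. Repetition creates no switches, so the blocks of an initial condition $u$ contain at most $k(u)$ switches in total.

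To \emph{probe} $u$, reconstruct every block, and let $Z(u,t)$ be the average of the result over the $\lceil w(t)\rceil$ copies of $t$. Let $\phi_w(u,t)$ be the corresponding average of $\psi$. Lemma~\ref{lem:rec} and convexity show that, for fixed $u$, the vector $Z(u,t)$ has mean $e_{O(u,t)}$ and
\begin{equation}
\E\|Z(u,t)\|^2\le1+\phi_w(u,t),\qquad \phi_w\le4B,\qquad \sum_tw(t)\phi_w(u,t)\le32Bk(u).
\label{eq:phi}
\end{equation}

An audit of $u$ costs $T$ calls and determines $\phi_w(u,t)$ for all $t$. Algorithm~\ref{alg:core} uses it in a multiplicative-weights update~\cite{arora}, which gives more copies to parameter values with large variance. A forgetting factor $\gamma$ keeps the layout short. Unlike the forgetting factor of BBT, it acts on the allocation of effort, so it introduces no lag in the estimated volumes.

\begin{algorithm}
\caption{Core of Audited Basin Tracking}
\label{alg:core}
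\KwIn{oracle $O$, grid size $T$, accuracy $\eps$, failure probability $\delta$}
Let $B$ be the power of $4$ with $1/\eps\le B<4/\eps$\;
Set $\gamma=1-1/B$, $\Lambda=\ln(4T/\delta)$, $R=\lceil B\Lambda\rceil$, $n=\lceil384/(\eps^2B)\rceil$\;
Set $w_1(t)=w_*=\max(1,B/T)$ for all $t$\;
\For{$j=1,\dots,R$}{
Probe $n$ new initial conditions drawn from $\mu$, using the layout of $w_j$\;
Audit one new $u_j$ drawn from $\mu$, and set $x_j(t)=\phi_{w_j}(u_j,t)/(4B)$\;
Set $w_{j+1}(t)=\gamma\,w_j(t)[1+x_j(t)]+(1-\gamma)w_*$\;
}
Rescale each $Z(u,t)$ whose norm exceeds $\kappa=21/\eps$ to have norm $\kappa$\;
Return the average $\hat p(t)$ of the $nR$ resulting vectors, for each $t$\;
\end{algorithm}

The complete method begins with a merging stage, which is needed only to obtain the optimal logarithm on very fine grids. Put $\eta=\eps/9$.
\begin{enumerate}
\item Audit $n_1=\lceil\eta^{-1}\ln(8/\delta)\rceil$ random initial conditions. Mark every step at which one of them switches, and let $M_1$ be the number of marked steps.
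\item Audit $n_2=\lceil\eta^{-1}\ln[8(1+M_1)/\delta]\rceil$ more, and mark their switches as well.
\item Cut the grid into segments at the marked steps. Run Algorithm~\ref{alg:core}, with tolerances $\eps/2$ and $\delta/2$, on the grid formed by the first point of each segment. Use each estimate throughout its segment.
\end{enumerate}
We call this procedure ABT.

\subsection{Computing the basin stability and the basin entropy}
\label{sec:entropy}

The basin stabilities are the components of $\hat p(t)$. For the entropy, partition $\Omega$ into $N_b$ boxes of equal measure. The basin entropy $S_b(t)$ is the average over boxes of the Shannon entropy of the label distribution in a box.

Choose a random box and $m\ge2$ independent points in it, and let $H(t)$ be the empirical entropy of their labels. Then $S_b^{(m)}(t)=\E H(t)$ is the mean of the usual estimate based on $m$ trajectories per box~\cite{daza}. Draw also $y$ uniformly from $[0,\ln m]$, and regard the box, the points, and $y$ as one composite initial condition, with label $\mathbf 1\{H(t)>y\}$. Label $1$ has volume $S_b^{(m)}(t)/\ln m$. ABT therefore applies directly, with $m$ trajectories per call.

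\section{Estimator analysis and error bounds}
\label{sec:analysis}

For $1\le v\le T$, define
\begin{equation}
\mathcal C(v)=\Big(\frac T\eps+\frac v{\eps^2}\Big)\ln\frac K\delta,\qquad K=\min\Big(T,\frac v\eps\Big).
\end{equation}

\subsection{Error bounds on basin volume fractions}

\begin{theorem}
\label{thm:upper}
ABT is $(\eps,\delta)$-accurate on every system. Its expected number of oracle calls is $\lesssim\mathcal C(v)$, where $v=\max(1,V)$.
\end{theorem}

\begin{proof}
We show here that Algorithm~\ref{alg:core} is $(\eps,\delta)$-accurate, with expected cost
\begin{equation}
\lesssim\Big(\frac T\eps+\frac{1+V}{\eps^2}\Big)\ln\frac{4T}\delta .
\label{eq:core}
\end{equation}
The argument also holds for $T=1$. Appendix~\ref{app:merge} adds the merging stage.

\emph{Cost.} By induction, $w_j(t)\ge w_*\ge1$. Let $W_j=\sum_tw_j(t)$. Equation~\eqref{eq:phi} gives
\[
W_{j+1}\le\gamma W_j+8k(u_j)+(1-\gamma)Tw_* .
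\]
Since $W_1=Tw_*$ and $k(u_j)\le T$, it follows that
\begin{equation}
\E W_j\le Tw_*+8BV,\qquad W_j\le Tw_*+8BT\le9T^2w_* .
\label{eq:W}
\end{equation}
The layout in round $j$ has at most $1+2W_j/B$ blocks, and $Tw_*\le T+B$. By Lemma~\ref{lem:rec}, probing one initial condition costs on average at most
\[
3(1+2\E W_j/B)+12V\le9+6T/B+60V .
\]
The total is thus at most $RT+nR(9+6T/B+60V)$. This gives Eq.~\eqref{eq:core}, because $R\lesssim\Lambda/\eps$ and $n\lesssim1/\eps$.

\emph{Variance at a fixed parameter.} Fix $t$. We have $\gamma\ge e^{-2/B}$, and $1+x\ge2^x$ for $x\in[0,1]$. The update rule therefore gives
\[
w_{R+1}(t)\ge w_*\,e^{-2R/B}\,2^{\sum_jx_j(t)} .
\]
Comparison with Eq.~\eqref{eq:W} yields the deterministic bound
\begin{equation}
\ln2\sum_jx_j(t)\le2R/B+2\Lambda .
\label{eq:xsum}
\end{equation}

Let $\bar x_j=\int\phi_{w_j}(u,t)\,d\mu(u)/(4B)$, the mean of $x_j(t)$ given the earlier audits. Since $2^{-x}\le1-x/2$ on $[0,1]$, the conditional mean of $2^{-x_j(t)}$ is at most $e^{-\bar x_j/2}$. Consequently
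\[
\E\exp\Big[\tfrac12\sum_j\bar x_j-\ln2\sum_jx_j(t)\Big]\le1 .
\]
By Markov's inequality and Eq.~\eqref{eq:xsum}, with probability at least $1-e^{-\Lambda}$,
\begin{equation}
\sum_j\bar x_j\le4R/B+6\Lambda\le10R/B .
\label{eq:xbar}
\end{equation}

\emph{Concentration.} Condition on audits for which Eq.~\eqref{eq:xbar} holds. The layouts depend only on the audits, so the $N=nR$ vectors $Z_i$ obtained at $t$ are now independent. Each has mean $p(t)$. By Eqs.~\eqref{eq:phi} and~\eqref{eq:xbar},
\[
\sum_i\E\|Z_i\|^2\le n\sum_j(1+4B\bar x_j)\le41N .
\]
Rescaling moves $Z_i$ by $(\|Z_i\|-\kappa)_+\le\|Z_i\|^2/(4\kappa)$. The bias of $\hat p(t)$ is therefore at most $41/(4\kappa)<\eps/2$.

We use Bernstein's inequality in Hilbert space, a consequence of Theorem~3.4 of Ref.~\cite{pinelis}. For independent centered vectors with $\|X_i\|\le a$ and $\sum_i\E\|X_i\|^2\le s^2$, it states that
\[
P\Big(\Big\|\sum_iX_i\Big\|\ge r\Big)\le2\exp\Big(-\frac{r^2}{2s^2+2ar/3}\Big).
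\]
Apply it to the rescaled vectors minus their means, with $a=42/\eps$, $s^2=41N$, and $r=N\eps/2$. The right side is $2e^{-N\eps^2/384}\le2e^{-\Lambda}$.

The error at $t$ thus exceeds $\eps$ with probability at most $3e^{-\Lambda}<\delta/T$. A union bound over $t$ gives Eq.~\eqref{eq:goal}.
\end{proof}

\subsection{Error bounds on the basin entropy}

Over a subinterval of $[0,1]$ of length $1/m$, the increment of $-x\ln x$ lies between $-1/m$ and $(\ln m)/m$. Changing one of the $m$ labels therefore changes $H$ by at most $(1+\ln m)/m$. The composite system of Sec.~\ref{sec:entropy} has switching volume
\[
\sum_t\frac{\E|H(t+1)-H(t)|}{\ln m}\le\frac{1+\ln m}{\ln m}\,V\le3V .
\]
By Theorem~\ref{thm:upper}, with probability at least $1-\delta$ we obtain every $S_b^{(m)}(t)$ within $\eps\ln m$. The expected cost is $\lesssim m\,\mathcal C(v)$, independently of $N_b$.

If a box contains at most $\mathcal N$ labels, the bias bound in Proposition~1 of Ref.~\cite{paninski} gives $0\le S_b-S_b^{(m)}\le\ln[1+(\mathcal N-1)/m]$. On the same event, the error in $S_b$ is then at most $\eps\ln m+(\mathcal N-1)/m$ along the whole sweep.

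\subsection{Lower bounds on the cost}

The next theorem covers every method based on the oracle. Such a method may choose initial conditions freely, reuse them, and visit the parameter values in any adaptive order.

\begin{theorem}
\label{thm:lower}
Let $1\le v\le T$. A method that is $(\eps,\delta)$-accurate on all two-label systems with $V\le v$ has expected cost $\gtrsim\mathcal C(v)$ on one of them. This holds even if it knows $v$.
\end{theorem}

The classes of Sec.~\ref{sec:paradigm} obey stronger bounds.

\begin{theorem}
\label{thm:classes}
Under the hypothesis of Theorem~\ref{thm:lower}, the worst-case expected cost is
\begin{enumerate}
\item[(a)] $\gtrsim T\eps^{-2}\ln(K/\delta)$ for a counting method;
\item[(b)] $\gtrsim\eps^{-2}(\ln T)^2\ln(T/\delta)$ for a pattern method, when $v=1$ and $T\le1/\eps$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Appendix~\ref{app:lower}. When $T\le v/\eps$, part (a) shows that no tuning of BBT can satisfy Eq.~\eqref{eq:goal} on this class while gaining more than a constant factor in the worst case. The obstruction does not require a large crisis. In the systems used in the proof, each step relabels a volume of at most $6\eps$.

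\subsection{Computational gain}

Dividing the cost of dense sampling by that of ABT gives
\begin{equation}
G\gtrsim\frac1{\eps+v/T}.
\label{eq:gain}
\end{equation}
By Theorem~\ref{thm:classes}(a), the same gain holds over the worst-case cost of the best accurate counting method. Equation~\eqref{eq:gain} has the form of the BBT gain, with $N_s/N_d$ replaced by $\eps$ and the alarm rate replaced by $v/T$. Here, however, the accuracy is guaranteed at every step.

Table~\ref{tab} compares the methods when the switching volume is bounded and the parameter is resolved as finely as the volumes. In this regime, ABT computes the whole sweep for a logarithmic factor more than the cost $\eps^{-2}$ of a single parameter value.

\begin{table}[h]
\caption{Worst-case cost of achieving Eq.~\eqref{eq:goal} for two basins, $V\le1$, $T=\lfloor1/\eps\rfloor$, and fixed $\delta$.}
\label{tab}
\begin{ruledtabular}
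\begin{tabular}{lll}
Method & Trajectories & Source\\ \hline
Any counting method, including BBT & $\Omega[\eps^{-3}\ln(1/\eps)]$ & Theorem~\ref{thm:classes}(a)\\
Damped differences~\cite{gokhale} & $O[\eps^{-5/2}\ln(1/\eps)]$ & Eq.~\eqref{eq:gks}\\
Any pattern method, including multilevel & $\Omega[\eps^{-2}\ln^3(1/\eps)]$ & Theorem~\ref{thm:classes}(b)\\
ABT & $\Theta[\eps^{-2}\ln(1/\eps)]$ & Theorems~\ref{thm:upper} and~\ref{thm:lower}
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Dynamical systems application}
\label{sec:systems}

The accuracy of ABT does not depend on the geometry of the basins. Its cost does, through $V$, which we now bound in two settings.

\subsection{Smooth and fractal boundaries}

Let $\lambda\in[0,1]$, with $n_c$ critical values. Suppose that the points within distance $r$ of a differently labeled point have measure at most $A_0r^\alpha$, uniformly in $\lambda$. Here $0<\alpha\le1$ plays the role of the uncertainty exponent~\cite{grebogi}, and smooth boundaries correspond to $\alpha=1$.

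Suppose also that the basins move with speed at most $\nu$ between critical values. By this we mean that, if $[\lambda,\lambda']$ contains no critical value, the label of any $u$ at $\lambda'$ equals the label at $\lambda$ of some point within $\nu|\lambda'-\lambda|$ of $u$. A point that changes label is then within this distance of a differently labeled point. The relabeled measure is at most $A|\lambda'-\lambda|^\alpha$, with $A=A_0\nu^\alpha$.

On a uniform grid, each critical value affects at most two steps. Hence
\begin{equation}
V\le AT^{1-\alpha}+2n_c,\qquad G\gtrsim\frac1{\eps+AT^{-\alpha}+(1+n_c)/T}.
\end{equation}
For a fixed system, the gain grows at least in proportion to $\min(T^\alpha,1/\eps)$. The algorithm needs to know none of $A$, $\alpha$, and $n_c$.

When $n_c=0$, a grid of spacing $(\eps/A)^{1/\alpha}$ has $V\le\eps T$ and determines the volumes at every $\lambda\in[0,1]$ within $3\eps$. For fixed $A$, $\alpha$, and $\delta$, the full diagram then costs $O[\eps^{-1-1/\alpha}\ln(1/\eps)]$ trajectories. Dense sampling on that grid costs of order $\eps^{-2-1/\alpha}\ln(1/\eps)$.

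\subsection{A bistable network in any dimension}

Consider the network with rank-one coupling
\begin{equation}
\dot u=-u+\big[\theta+2\tanh(\mathbf n\cdot u-\theta)\big]\mathbf n,\qquad u\in\mathbb R^d,
\end{equation}
where the unit vector $\mathbf n$ and the threshold $\theta$ depend smoothly on $\lambda$. Let $\mu$ be the standard Gaussian measure. The variable $y=\mathbf n\cdot u-\theta$ obeys $\dot y=-y+2\tanh y$, and the transverse components decay. The basins are therefore the half-spaces $y>0$ and $y<0$.

Shifting $\theta$ relabels a measure of at most $|\Delta\theta|/\sqrt{2\pi}$. Rotating $\mathbf n$ by an angle $\vartheta$ relabels at most $\vartheta/\pi$, because each circular orbit of the rotation meets a half-space in an arc. Thus
\begin{equation}
V\le\int_0^1\Big(\frac{\|\mathbf n'(\lambda)\|}\pi+\frac{|\theta'(\lambda)|}{\sqrt{2\pi}}\Big)d\lambda
\end{equation}
for all $d$ and $T$. If this integral is bounded and $T\ge1/\eps$, the gain is at least of order $1/\eps$ in every dimension.

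\section{Discussion and conclusion}
\label{sec:discussion}

The black-box cost of certified basin continuation is of order $\mathcal C(v)$ for all $1\le v\le T$. Its two terms have different origins. About $1/\eps$ trajectories per parameter value are needed to detect a basin of volume comparable to $\eps$ that exists only there. About $1/\eps^2$ trajectories per unit of switching volume are needed to measure the changes that occur. Both are multiplied by one logarithm.

The result has three limitations. First, it concerns orders of growth. Our constants are large and unoptimized, and we have run no simulations, so we do not claim a faster run time than BBT at the sample sizes of Ref.~\cite{bbt}. Second, ABT revisits parameter values, whereas BBT and the method of Ref.~\cite{gokhale} make a single forward pass. The oracle must therefore remain available at every $\lambda_t$. Third, long chaotic transients may relabel a fixed fraction of the initial conditions at each step, even when the volumes vary slowly. Then $V$ is of order $T$, and ABT remains accurate but gains nothing. By Theorem~\ref{thm:lower}, a guaranteed gain in that regime requires further assumptions about the system.

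Whether a single forward pass can attain the cost $\mathcal C(v)$ is left open.

\appendix

\section{Mean, variance, and cost of the reconstruction}
\label{app:rec}

We prove Lemma~\ref{lem:rec} by induction on $|I|$. Fix a label $c$ that occurs in $I$, and put $F(s)=e_{f(s)}-e_c$. Write $k(J)$ for the number of switches inside $J$, and $k=k(I)$. We show that $\mathrm{Refine}(I,c)$ has mean $F$, expected cost at most $2+12k$, and variance at most $\psi_{I,c}(s)$, where
\begin{equation}
\psi_{I,c}\le4|I|,\qquad\frac1{|I|}\sum_{s\in I}\psi_{I,c}(s)\le32k .
\label{eq:ind}
\end{equation}
For $|I|=1$ we have $F=0$, and we set $\psi_{I,c}=0$. Now let $|I|>1$. All sums over $J$ run over the descendants of $I$.

\subsection{Visiting probabilities}

Let $\beta_J$ be the fraction of sites in $J$ whose label differs from $c$, and define
\[
\pi_J=\beta_J\prod_{J\subsetneq J'\subsetneq I}(1-\beta_{J'}).
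\]
A trial visits $J$ exactly when $x\in J$, $f(x)\ne c$, and the tests in all larger descendants containing $J$ return $c$. Therefore
\begin{equation}
P(J\text{ is visited})=\frac{|J|}{|I|}\pi_J .
\label{eq:visit}
\end{equation}
Given this event, $x$ is uniform among the sites of $J$ with label different from $c$.

The weights telescope along the descendants containing a site $s$:
\begin{equation}
\sum_{J\ni s}\pi_J=1-\prod_{J\ni s}(1-\beta_J)\le1 .
\label{eq:tel}
\end{equation}
Equality holds if $f(s)\ne c$, because then $\beta_{\{s\}}=1$.

We also have
\begin{equation}
\sum_J\pi_Jk(J)\le k,\qquad\sum_J\pi_J\le8k .
\label{eq:count}
\end{equation}
For the first inequality, apply Eq.~\eqref{eq:tel} to the left site of each switch. For the second, group the descendants by parent. The four children of $I$ contribute $4\beta_I\le4k$, since $c$ occurs in $I$ and so $\beta_I>0$ implies $k\ge1$. The children of a descendant $J'$ contribute $4(1-\beta_{J'})\pi_{J'}$. This vanishes unless $0<\beta_{J'}<1$, so it is at most $4k(J')\pi_{J'}$. By the first inequality, these contributions total at most $4k$.

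\subsection{Mean and variance}

Condition on $x$ and the test sites of one trial. By induction, the bracket in Eq.~\eqref{eq:term} has mean $F(s)$ at each $s\in J$. The conditional mean of the trial at $s$ is therefore $F(s)U(s)$, where
\[
U(s)=\sum_{J\ni s,\ J\text{ visited}}\frac{|I|}{|J|}.
\]
Equations~\eqref{eq:visit} and~\eqref{eq:tel} give $\E U(s)=1$ whenever $F(s)\ne0$. This proves unbiasedness.

The terms of $U(s)$ are distinct powers of four, so $U(s)$ is at most $4/3$ times its largest term. Since $\|F(s)\|^2\le2$,
\[
\E\|F(s)U(s)\|^2\le\frac{32}9\,\E\sum_{J\ni s,\ J\text{ visited}}\frac{|I|^2}{|J|^2}\le4\sum_{J\ni s}\frac{|I|}{|J|}\pi_J .
\]
The recursive calls are conditionally independent, so their variances add. Averaging two trials halves the total variance. The variance of $\mathrm{Refine}(I,c)$ at $s$ is thus at most
\begin{equation}
\psi_{I,c}(s):=\frac12\sum_{J\ni s}\frac{|I|}{|J|}\pi_J\big[4+\bar\psi_J(s)\big].
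\label{eq:psirec}
\end{equation}
Here $\bar\psi_J(s)$ is the average of $\psi_{J,f(x)}(s)$ over the $x\in J$ with $f(x)\ne c$, and terms with $\pi_J=0$ are omitted. For a stored string, this recursion can be tabulated in time polynomial in $B$, with no oracle calls.

By induction, $4+\bar\psi_J\le8|J|$, so Eq.~\eqref{eq:tel} gives $\psi_{I,c}\le4|I|$. Moreover, by Eq.~\eqref{eq:count},
\[
\frac1{|I|}\sum_s\psi_{I,c}(s)\le\frac12\sum_J\pi_J[4+32k(J)]\le32k .
\]
This proves Eq.~\eqref{eq:ind}.

\subsection{Cost}

If $k=0$, the procedure makes two calls. Otherwise, a visit to $J$ costs one test and, on average, at most $2+12k(J)$ recursive calls. Averaging Eq.~\eqref{eq:tel} over $s$ gives $\sum_J\pi_J|J|/|I|\le1$. Using also $|J|\le|I|/4$ and Eq.~\eqref{eq:count}, we bound the expected cost by
\[
2\Big[1+\sum_J\frac{|J|}{|I|}\pi_J\big(3+12k(J)\big)\Big]\le2(4+3k)\le2+12k .
\]
Reading the initial label adds one call. This proves Lemma~\ref{lem:rec}.

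\section{Analysis of the merging stage}
\label{app:merge}

For a set $E$ of steps, let $q(E)$ be the measure of the points that switch at some step of $E$. This function is monotone and subadditive. From left to right, divide the steps into shortest consecutive groups with $q\ge\eta$, leaving a remainder with $q<\eta$. Let $M$ be the number of groups.

Define the \emph{witness} of a group to be its last step if that step alone has $q\ge\eta$, and the whole group otherwise. Each audit marks a step of a given witness with probability at least $\eta$.

The first batch misses each witness with probability at most $\delta/8$. By Markov's inequality, $M_1\ge M/2$ except with probability $\delta/4$. Given $M_1\ge M/2$, the second batch misses some witness with probability at most $M\delta/[8(1+M_1)]\le\delta/4$. All witnesses therefore contain a marked step with probability at least $1-\delta/2$.

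On this event, a run of unmarked steps contains no complete group. It meets at most two consecutive pieces of the division, counting the remainder as a piece. Its part in the second piece lies in a proper initial portion of a group or in the remainder, and has $q<\eta$. Its part in the first piece has $q<2\eta$, because a group without its last step has $q<\eta$, and so does an unmarked last step. Thus $p$ varies by at most $3\sqrt2\,\eta<\eps/2$ within each segment. Together with the guarantee for Algorithm~\ref{alg:core}, this proves Eq.~\eqref{eq:goal}.

For the cost, note that $\E(1+M_1)\le\min(T,1+n_1V)$. Jensen's inequality gives $n_1+\E n_2\lesssim\eps^{-1}\ln(K/\delta)$, so the two batches cost $\lesssim\mathcal C(v)$.

The number $T'$ of segments satisfies $T'\le T$ and $\E T'\le1+(n_1+\E n_2)V$. By Jensen's inequality again, $\E\ln(8T'/\delta)\lesssim\ln(K/\delta)$. Deleting grid points cannot increase $V$, so Eq.~\eqref{eq:core} bounds the remaining expected cost by a constant times $\mathcal C(v)$. This completes the proof of Theorem~\ref{thm:upper}.

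\section{Derivation of the lower bounds}
\label{app:lower}

Let $N<\infty$ be the worst-case expected cost of the method on two-label systems with $V\le v$. Put $\eps_1=2\eps$ and $\delta_1=2\delta$, so that both are at most $1/15$.

\subsection{Reduction to independent strings}

A \emph{sampling algorithm} draws independent binary strings of length $T$ from an unknown law, and pays one unit for each entry it reads. It must estimate all $T$ means within $\eps_1$, with probability at least $1-\delta_1$.

Fix a finite family of laws, each with mean number of switches strictly below $v$. Partition $\Omega$ into $M$ cells of equal measure, and give each cell an independent string from the unknown law. A sampling algorithm can simulate the method on this random system, reading at most $MT$ distinct entries.

By Hoeffding's inequality, the system has $V\le v$ and volumes within $\eps$ of the means of the law, except with probability exponentially small in $M$. For large $M$, the simulation therefore has the required accuracy on the whole family, at expected cost $N+o(1)$. It suffices to prove lower bounds for sampling algorithms.

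Counting and pattern methods need no simulation. They are already sampling algorithms when the same law of strings is realized in every box.

\subsection{Identifying many small changes}

The following form of the change-of-measure argument is related to lower bounds for noisy counting~\cite{feige,gu}.

\begin{lemma}
\label{lem:id}
Let $1\le r\le n$. For each $S\subset\{1,\dots,n\}$ of size $r-1$ or $r$, let $Q_S$ be a law for the record of an algorithm. Suppose that one decoder recovers $S$ with $Q_S$-probability at least $1-\delta_1$ for every such $S$. If $S$ is uniform of size $r-1$ and $i$ is uniform outside $S$, then
\[
\E\,D_{KL}(Q_S\|Q_{S\cup\{i\}})\ge\tfrac12\ln(r/\delta_1).
\]
\end{lemma}

\begin{proof}
Let $\zeta(S,i)$ be the probability of decoding $S$ under $Q_{S\cup\{i\}}$. A set of size $r$ has $r$ subsets of size $r-1$, and these are distinct wrong answers. Hence $\E\zeta\le\delta_1/r$.

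Applying the data-processing inequality to the event that $S$ is decoded bounds the divergence below by $(1-\delta_1)\ln(1/\zeta)-\ln2$. By Jensen's inequality, its mean is at least $(1-\delta_1)\ln(r/\delta_1)-\ln2$. This proves the claim, since $\delta_1\le1/15$.
\end{proof}

Consider $n$ independent bits, with mean $\theta+3\eps_1$ on $S$ and mean $\theta$ elsewhere. Estimates within $\eps_1$ determine $S$. By the chain rule, the divergence in Lemma~\ref{lem:id} is $D\,\E_SN_i$. Here $N_i$ counts the samples of bit $i$, and $D$ is the divergence of the Bernoulli law of mean $\theta$ from that of mean $\theta+3\eps_1$. For $r\le\lceil n/2\rceil$, at least $n/2$ indices lie outside $S$, so
\begin{equation}
N\ge\frac{n\ln(r/\delta_1)}{4D}.
\label{eq:coins}
\end{equation}
We use this in three ways.

\emph{Small basins.} Take $n=T$, $\theta=0$, and $r=\min(\lceil T/2\rceil,\lfloor v/(7\eps_1)\rfloor)$. The mean number of switches is at most $6\eps_1r<v$. Also $r\ge\max(1,K/28)$ and $D=-\ln(1-3\eps_1)\le4\eps_1$. Therefore
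\begin{equation}
N\gtrsim T\eps^{-1}\ln(K/\delta).
\label{eq:lb1}
\end{equation}

\emph{Repeated crises.} Take $n=b:=\lceil v\rceil$, $\theta=1/2$, and $r=\lceil b/2\rceil$, and repeat the last bit to fill the string. There are at most $b-1<v$ switches, and $D=-\frac12\ln(1-36\eps_1^2)\le22\eps_1^2$. Therefore
\begin{equation}
N\gtrsim v\eps^{-2}\ln(b/\delta).
\label{eq:lb2}
\end{equation}

\emph{Counting methods.} Take $n=T$ and $\theta=1/2$, with $r$ as for small basins. Generate all bits of a string by comparing their means with one uniform random number. The mean number of switches is again at most $6\eps_1r<v$. A counting method reads only one bit of each string, so its record has the same law as for independent bits. Equation~\eqref{eq:coins} gives Theorem~\ref{thm:classes}(a).

\subsection{Changes on many scales}

Put $L=\lfloor\log_2\min(T/b,\,1/(32\eps_1))\rfloor$. We prove that, if $L\ge1$,
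\begin{equation}
N>\frac{bL}{3000\,\eps_1^2}.
\label{eq:lb3}
\end{equation}

Divide the first $b2^L$ positions into $b$ blocks of length $2^L$, and set all other positions to zero. The \emph{nodes} are the dyadic intervals of depth $\ell=0,\dots,L-1$ within the blocks. Give them independent uniform signs $\sigma_I$, which specify the unknown law. Set
\[
\omega_\ell=\frac{2^{-\ell}}{4L},\qquad a=\frac{8\eps_1}L,\qquad\tau_\ell=\frac{2a}{\omega_\ell}\le1 .
\]

A string is generated independently in each block. With probability $3/4$ it is zero there. Otherwise it selects one node, a node $I$ of depth $\ell$ being selected with probability $\omega_\ell$. It then equals the indicator of the left half of $I$ with probability $(1+\tau_\ell\sigma_I)/2$, and that of the right half otherwise.

The mean number of switches is at most $b/2<v$. Apart from a term independent of $\sigma$, the mean at position $t$ is
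\begin{equation}
a\sum_I\sigma_Ih_I(t),
\label{eq:haar}
\end{equation}
where $h_I$ is $1$ on the left half of $I$, $-1$ on its right half, and zero elsewhere.

We give the algorithm extra information. A read at $t$ reveals whether the selected node contains $t$ and, if it does, reveals the node and the chosen half. Call the first revelation of node $I$ in a string a \emph{hit} on $I$. The likelihood is a product of factors involving one sign each, so the signs remain independent given the record.

Before a hit in a given string and block, the excluded possibilities have total probability at most $1/4$. A read inside $I$ therefore produces a hit on $I$ with conditional probability at most $4\omega_\ell/3$.

The posterior mean $y_I$ of $\sigma_I$ is a martingale that starts at zero and changes only at hits on $I$. At such a hit, Bayes' rule sends $y$ to $(y\pm\tau_\ell)/(1\pm\tau_\ell y)$, with probabilities $(1\pm\tau_\ell y)/2$. The variance of this increment is zero if $|y|=1$, and otherwise equals
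\[
\frac{\tau_\ell^2(1-y^2)^2}{1-\tau_\ell^2y^2}\le\tau_\ell^2 .
\]
If $N_I$ counts the reads inside $I$, the final posterior mean thus satisfies $\E y_I^2\le\frac43\tau_\ell^2\omega_\ell\,\E N_I$. Its average over the $b2^\ell$ nodes of depth $\ell$ is at most $4096\eps_1^2N/(3bL)$. If Eq.~\eqref{eq:lb3} fails, this is below $1/2$ at every depth.

Suppose that it fails, and draw a second sign vector $\sigma'$ independently from the final posterior. Then $P(\sigma_I\ne\sigma'_I)=(1-\E y_I^2)/2$, which averages at least $1/4$ at each depth.

Choose a block uniformly and descend through its nodes to a position $t$. Where $\sigma_I\ne\sigma'_I$, enter the half on which $h_I=\sigma_I$. Elsewhere, choose a half by a fair coin. Given the record and the set of disagreements, the signs at the disagreements are independent and uniform, because $\sigma_I$ and $\sigma_I'$ can be exchanged separately at each node. The path is therefore uniform and independent of that set.

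The number $Y\le L$ of disagreements on the path has mean at least $L/4$. It follows that $P(Y>L/8)\ge1/7$. On this event, Eq.~\eqref{eq:haar} shows that the means for $\sigma$ and $\sigma'$ differ at $t$ by $2aY>2\eps_1$.

However, $\sigma$ and $\sigma'$ have the same joint law with the output. The output is thus within $\eps_1$ of both sequences of means, except with probability $2\delta_1\le2/15<1/7$. This contradiction proves Eq.~\eqref{eq:lb3}.

We can now prove Theorem~\ref{thm:lower}. If $T\ge v/\eps$, it follows from Eq.~\eqref{eq:lb1}. Otherwise $K=T$, the term $v/\eps^2$ dominates in $\mathcal C(v)$, and $L\ge\log_2(T/b)-7$. Hence
\[
\ln(T/\delta)\le\ln(b/\delta)+\max(L,0)+7,
\]
and Eqs.~\eqref{eq:lb2} and~\eqref{eq:lb3} give $N\gtrsim\mathcal C(v)$.

\subsection{Pattern methods}

For bounded $T$, Theorem~\ref{thm:classes}(b) follows from Theorem~\ref{thm:lower}. We may thus assume that $\rho=\lfloor\sqrt T\rfloor$ satisfies $\ln\rho\ge12$. The construction uses a perturbation spread over many scales, an idea used by Birg\'e for interval-censored data~\cite{birge}. Define
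\[
g(x)=a\max\Big(0,\ln\frac\rho{1+|x|}\Big),\qquad a=\frac{3\eps_1}{\ln\rho}\le\frac1{2T}.
\]

For integers $x$ and $\Delta\ge1$, we have $|g(x+\Delta)-g(x)|\le a\ln(1+\Delta/j)$, where $j=1+\min(|x|,|x+\Delta|)$. Each $j$ arises from at most four values of $x$. Since $\int_0^\infty\ln^2(1+1/y)\,dy=\pi^2/3$,
\begin{equation}
\sum_{x\in\mathbb Z}[g(x+\Delta)-g(x)]^2\le14a^2\Delta .
\label{eq:cusp}
\end{equation}

Place $n=\lfloor(T-1)/(3\rho)\rfloor$ disjoint windows of length $3\rho$ in $\{1,\dots,T-1\}$. Choose a center $z_i$ independently and uniformly in the middle third of each. For a set $S$ of windows, let $\xi\in\{1,\dots,T\}$ have distribution function
\[
P(\xi\le t)=t/T+\sum_{i\in S}g(t-z_i).
\]
The increments of the sum are at most $a$ in magnitude, so each value of $\xi$ has probability at least $1/(2T)$. Use the string $\mathbf 1\{t\ge\xi\}$, which has at most one switch. Since $g(0)=3\eps_1$, accurate estimates determine $S$. Lemma~\ref{lem:id} applies, with $r=\lceil n/2\rceil$, for every choice of the centers.

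A pattern divides $(0,T]$ into cells $(x,y]$, and its labels reveal only which cell contains $\xi$. The Kullback--Leibler divergence is at most the $\chi^2$ divergence. For one string, the divergence between $S$ and $S\cup\{i\}$ is therefore at most
\[
2T\sum_{(x,y]}\frac{[g(y-z_i)-g(x-z_i)]^2}{y-x}.
\]
Only cells with an endpoint in window $i$ contribute, and there are at most two such cells per read in that window. By Eq.~\eqref{eq:cusp}, each contributes at most $28Ta^2/\rho$ on average over $z_i$.

For $i\notin S$, the law $Q_S$ does not depend on $z_i$, so this average can be taken inside the chain rule. The averaged divergence of the records is at most $56Ta^2\E_SN_i/\rho$, where $N_i$ counts the reads in window $i$. Averaging over $i$, $S$, and the remaining centers gives
\[
\frac12\ln\frac r{\delta_1}\le\frac{112\,Ta^2N}{\rho n}.
\]
Since $\rho n\gtrsim T$ and $r\gtrsim\sqrt T$, we obtain $N\gtrsim\eps^{-2}(\ln T)^2\ln(T/\delta)$. This completes the proof of Theorem~\ref{thm:classes}.

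\begin{thebibliography}{99}
\bibitem{menck} P. J. Menck, J. Heitzig, N. Marwan, and J. Kurths, How basin stability complements the linear-stability paradigm, Nat. Phys. \textbf{9}, 89 (2013).
\bibitem{daza} A. Daza, A. Wagemakers, B. Georgeot, D. Gu\'ery-Odelin, and M. A. F. Sanju\'an, Basin entropy: a new tool to analyze uncertainty in dynamical systems, Sci. Rep. \textbf{6}, 31416 (2016).
\bibitem{datseris23} G. Datseris, K. L. Rossi, and A. Wagemakers, Framework for global stability analysis of dynamical systems, Chaos \textbf{33}, 073151 (2023).
\bibitem{datseris26} G. Datseris, A. Morr, M. Fadera, and J. Kurths, Global continuation as a complement to traditional continuation and bifurcation analysis, arXiv:2607.09332 (2026).
\bibitem{bbt} P. Haerter, A. Wagemakers, A. Daza, and M. A. F. Sanju\'an, Bayesian Basin Tracking: Efficient global continuation of multistable dynamical systems, arXiv:2607.14762 (2026).
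\bibitem{heinrich99} S. Heinrich and E. Sindambiwe, Monte Carlo complexity of parametric integration, J. Complexity \textbf{15}, 317 (1999).
\bibitem{giles} M. B. Giles, Multilevel Monte Carlo methods, Acta Numer. \textbf{24}, 259 (2015).
\bibitem{rhee} C.-H. Rhee and P. W. Glynn, Unbiased estimation with square root convergence for SDE models, Oper. Res. \textbf{63}, 1026 (2015).
\bibitem{dharangutte} P. Dharangutte and C. Musco, Dynamic trace estimation, Adv. Neural Inf. Process. Syst. \textbf{34} (2021).
\bibitem{woodruff} D. P. Woodruff, F. Zhang, and Q. Zhang, Optimal query complexities for dynamic trace estimation, arXiv:2209.15219 (2022).
\bibitem{gokhale} P. Gokhale, M. Khodak, and S. Silwal, Dynamic estimation of slowly varying sequences, arXiv:2606.23655 (2026).
\bibitem{heinrich23} S. Heinrich, Randomized complexity of parametric integration and the role of adaption I, II, arXiv:2306.13471 and arXiv:2306.13499 (2023).
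\bibitem{horvitz} D. G. Horvitz and D. J. Thompson, A generalization of sampling without replacement from a finite universe, J. Am. Stat. Assoc. \textbf{47}, 663 (1952).
\bibitem{arora} S. Arora, E. Hazan, and S. Kale, The multiplicative weights update method: a meta-algorithm and applications, Theory Comput. \textbf{8}, 121 (2012).
\bibitem{pinelis} I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, Ann. Probab. \textbf{22}, 1679 (1994).
\bibitem{paninski} L. Paninski, Estimation of entropy and mutual information, Neural Comput. \textbf{15}, 1191 (2003).
\bibitem{grebogi} C. Grebogi, S. W. McDonald, E. Ott, and J. A. Yorke, Final state sensitivity: an obstruction to predictability, Phys. Lett. A \textbf{99}, 415 (1983).
\bibitem{feige} U. Feige, P. Raghavan, D. Peleg, and E. Upfal, Computing with noisy information, SIAM J. Comput. \textbf{23}, 1001 (1994).
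\bibitem{gu} Y. Gu, X. Li, and Y. Xu, Tight bounds for noisy computation of high-influence functions, connectivity, and threshold, arXiv:2502.04632 (2025).
\bibitem{birge} L. Birg\'e, Interval censoring: a nonasymptotic point of view, Math. Methods Statist. \textbf{8}, 285 (1999).
\end{thebibliography}

\end{document}
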